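# A short proof that the growth rates of a hyperbolic group are well-ordered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara and Sela proved that the exponential growth rates of a hyperbolic group form a well-ordered set. We give a short proof that treats the group, its subgroups and its subsemigroups at once. The limit tree and the small cancellation constructions of the original proof are replaced by a product inequality, proved by counting branch points. As in the original proof, we use the fact that hyperbolic groups are equationally Noetherian. Everything else we quote is textbook material. The same inequality gives the Fujiwara–Sela finiteness theorem and extends it to subsemigroups, answering one of their questions.

## 1. Introduction

Throughout, $\Gamma$ is a hyperbolic group, possibly with torsion. For a finite subset $S$ of a group, let $S^{\le n}$ be the set of products of at most $n$ elements of $S$, including the empty product. Put
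$$\beta_S(n)=|S^{\le n}|,\qquad e(S)=\lim_{n\to\infty}\beta_S(n)^{1/n}.$$
Since $\beta_S$ is submultiplicative, the limit exists and $e(S)^n\le\beta_S(n)$ for all $n$. We do not assume that $S$ is symmetric or that it generates $\Gamma$.

**Theorem 1** (Fujiwara–Sela). *The set $\{e(S): S\subset\Gamma \text{ finite}\}$ is a well-ordered subset of $\mathbb R$.*

Restricting to symmetric generating sets of $\Gamma$ gives the main theorem of [FS] (Theorem 2.2 there). Theorem 1 also contains its extensions to subgroups and subsemigroups [FS, Theorems 5.1 and 6.1].

### Previous proofs

Fujiwara and Sela start from a sequence $S_i$ with decreasing growth rates. They bound $|S_i|$ by a theorem of Arzhantseva–Lysenok [AL2] or of Delzant–Steenbock [DS], and pass to a limit group. Equational Noetherianity shows that the growth rate of the limit is at least $e(S_i)$ for large $i$.

The difficulty is to show that $e(S_i)$ converges to this rate [FS, Proposition 2.3]. They construct an action of the limit group on an $\mathbb R$-tree and build "separators" with a small cancellation property. They then discard "forbidden" elements and show that arbitrarily long "feasible" words are mapped injectively to $\Gamma$. Subsemigroups require a second construction of separators.

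Löh's exposition [L] follows this proof. Fujiwara [F] adapts the method to a class of acylindrically hyperbolic groups, replacing the limit tree by explicit estimates on axes. I know of no other proof.

### What is new

We deduce Theorem 1 in a few lines from the following estimate.

**Theorem 2.** *There are positive integers $b,C$, depending only on $\Gamma$, with the following property. If $S\subset\Gamma$ is finite and $e(S)>1$, then*
$$|A\,S^{\le b}\,B|\ \ge\ |A|\,|B|/C\qquad\text{for all finite } A,B\subset\Gamma, \tag{1}$$
*and*
$$e(S)^n\ \le\ \beta_S(n)\ \le\ C\,e(S)^{n+b}\qquad\text{for all } n\ge0. \tag{2}$$

The idea is visible in a tree. Given a finite set $P$ of vertices, there are at most $|P|/t$ vertices at which three branches each contain at least $t$ points of $P$. Three suitable translates of $B$ produce one such vertex for $P=S^{\le b}B$, with $t$ proportional to $|B|$. Its translates by $A$ are $|A|$ such vertices for $P=AS^{\le b}B$. This is (1).

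The proof of Theorems 1 and 2 is in Sections 3 and 4. It involves no limit action, axes, small cancellation or local-to-global argument, and torsion and semigroups need no separate treatment. It uses no result of [FS], and none of the growth estimates of [K], [AL2] or [DS] quoted there.

Section 5 is a complement and is not needed for Theorem 1. It proves the finiteness theorems [FS, Theorems 3.1 and 5.3] and extends them to subsemigroups, which answers [FS, Problem 7.3]. We do not discuss the order type of the set of growth rates.

### Related ideas

The scheme of bounding $|S_i|$ and then applying equational Noetherianity is that of [FS]. For one fixed symmetric generating set of $\Gamma$, with a constant depending on that set, (2) is due to Coornaert [C]. Obtaining such bounds by inserting short connecting words is a familiar device; see [Y]. Inequality (1) is related to the estimate $|S^3|\ge c|S|^2$, developed by Razborov [R] and Safin [Sa] for free groups and proved in [DS] for non-elementary subsets of hyperbolic groups. Those proofs analyse periodic words. Like [DS], we choose a base point by minimising a sum of distances.

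## 2. Facts that we quote

Fix a left-invariant word metric $d$ on $\Gamma$, unrelated to the sets $S$. Write $\|x\|=d(1,x)$, and let $v(R)$ be the cardinality of a closed ball of radius $R$. The Gromov product
$$(x,y)_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big)$$
satisfies, in any metric space,
$$0\le (x,y)_p\le d(p,x),\qquad (x,y)_p+(p,y)_x=d(p,x),\qquad |(x,y)_p-(x,y)_q|\le d(p,q).$$

By hyperbolicity [BH, III.H.1], there is an integer $\delta\ge1$ such that:

* **(H1)** $(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\delta$ for all $x,y,z,p\in\Gamma$.
* **(H2)** Any $x_1,x_2,x_3\in\Gamma$ have a *centre*: a point $p\in\Gamma$ with $(x_i,x_j)_p\le\delta$ for all $i\ne j$. (Take $p$ within $\delta$ of all three sides of a geodesic triangle.)

A subgroup is *elementary* if it is finite or virtually $\mathbb Z$. We use three standard facts; see [GH, Chapter 8] and [BH, III.Γ.3].

* **(G1)** There is an integer $\kappa$ bounding the orders of the finite subgroups of $\Gamma$.
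* **(G2)** If $H\le\Gamma$ is infinite and elementary, then $E(H)=\{g\in\Gamma:\langle H,gHg^{-1}\rangle\text{ is elementary}\}$ is an elementary subgroup. (It is the stabiliser of the pair of limit points of $H$.)
* **(G3)** Every non-elementary subgroup of $\Gamma$ contains a free group of rank two.

Finally, $\Gamma$ is *equationally Noetherian*. This is due to Sela [Se] in the torsion-free case and to Weidmann and Reinfeldt [WR, Corollary 7.13] in general.

* **(EN)** For every subset $N$ of a finitely generated free group $F$, there is a finite $N_0\subset N$ such that every homomorphism $F\to\Gamma$ that kills $N_0$ kills $N$.

This is our only deep input, and the earlier proofs quote it in the same way. It enters only through Lemma 6. For linear groups, such as free groups and surface groups, it follows from Hilbert's basis theorem.

## 3. A product inequality

This section uses only (H1) and (H2).

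Let $P\subset\Gamma$ be finite and let $t>0$. Call $p\in\Gamma$ a *$t$-branch point* of $P$ if $P$ has three pairwise disjoint subsets, each of size at least $t$, such that $(x,y)_p\le3\delta$ whenever $x$ and $y$ lie in different subsets.

**Lemma 3.** *The set $P$ has at most $v(21\delta)\,|P|/t$ $t$-branch points.*

*Proof.* Let $p$ be a $t$-branch point. By (H1), at most one of its three subsets contains a point $x$ with $(1,x)_p>4\delta$. Choose two that contain no such point, and call them $P'_p$ and $P''_p$. Then
$$(p,x)_1\ge\|p\|-4\delta\qquad (x\in P'_p\cup P''_p), \tag{3}$$
$$(x,y)_1\le\|p\|+3\delta\qquad (x\in P'_p,\ y\in P''_p). \tag{4}$$
In particular, both sets lie in the *shadow* $O_p=\{x\in\Gamma:(p,x)_1\ge\|p\|-5\delta\}$.

*Claim. Suppose that $\|q\|\ge\|p\|$ and $d(p,q)>21\delta$. If $O_q$ meets one of $P'_p,P''_p$, then it misses the other, and $O_q\subset O_p$.*

Say $x\in O_q\cap P'_p$. By (3) and (H1), $(p,q)_1\ge\|p\|-6\delta$. Hence
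$$21\delta<d(p,q)=\|p\|+\|q\|-2(p,q)_1\le\|q\|-\|p\|+12\delta .$$
So for every $y\in O_q$, (H1) gives
$$(x,y)_1\ge\|q\|-6\delta>\|p\|+3\delta .$$
Thus $y\notin P''_p$ by (4), and $(p,y)_1\ge\|p\|-5\delta$ by (3) and (H1). This proves the claim.

Now let $p_1,\dots,p_k$ be $t$-branch points at pairwise distances greater than $21\delta$, ordered so that $\|p_1\|\le\dots\le\|p_k\|$. For $j=0,\dots,k$ we construct a family $\mathcal F_j$ of at least $j$ pairwise disjoint subsets of $P$, each of size at least $t$, such that every shadow $O_{p_i}$ with $i>j$ meets at most one member of $\mathcal F_j$.

Start with $\mathcal F_0=\emptyset$. To obtain $\mathcal F_j$ from $\mathcal F_{j-1}$, delete the member that meets $O_{p_j}$, if there is one, and insert $P'_{p_j}$ and $P''_{p_j}$. The two new members lie in $O_{p_j}$ and the surviving old ones miss it. So the family remains disjoint and grows by at least one. If a later shadow meets a new member, then by the claim it meets no other member. Otherwise it meets at most one member, by induction.

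The family $\mathcal F_k$ shows that $k\le|P|/t$. If $k$ is chosen maximal, every $t$-branch point is within $21\delta$ of some $p_i$. The lemma follows. ∎

Call a triple $x_1,x_2,x_3\in\Gamma$ a *tripod* if $(x_j,x_k)_{x_i}>13\delta$ whenever $\{i,j,k\}=\{1,2,3\}$. Put
$$K=28\delta\,v(28\delta),\qquad C=3\,v(21\delta).$$

**Lemma 4.** *Let $S\subset\Gamma$ be finite and let $m\in\Gamma$. If $Y=S^{\le n}m$ contains no tripod, then $\beta_S(n)\le K(2n+1)^{|S|+1}$.*

*Proof.* Choose $x,z\in Y$ at maximal distance, and put $h(y)=d(x,y)$. Each of the three Gromov products of a triangle is half the perimeter minus the opposite side. So for $y\in Y$, the smallest product in the triangle $x,y,z$ is $(x,z)_y$. It is at most $13\delta$, and therefore $(y,z)_x\ge h(y)-13\delta$. For $y,y'\in Y$, (H1) now gives $(y,y')_x\ge\min\{h(y),h(y')\}-14\delta$. With the triangle inequality, this yields
$$|h(y)-h(y')|\le d(y,y')\le|h(y)-h(y')|+28\delta. \tag{5}$$

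Let $y=s_1\cdots s_km$ with $s_j\in S$ and $k\le n$. The points $y_j=s_1\cdots s_jm$ lie in $Y$, and $d(y_{j-1},y_j)=d(m,s_jm)$. By (5), $h(y_j)-h(y_{j-1})$ equals $\pm d(m,s_jm)$ up to an error of at most $28\delta$. Summing over $j$,
$$h(y)=h(m)+\sum_{s\in S}n_s\,d(m,sm)+\eta$$
for some integers $|n_s|\le n$ and $|\eta|\le28\delta n$. So $h$ takes at most $28\delta(2n+1)^{|S|+1}$ values on $Y$. By (5), it takes each value at most $v(28\delta)$ times. ∎

**Proposition 5.** *If $\beta_S(n)>K(2n+1)^{|S|+1}$, then $|A\,S^{\le n}B|\ge|A||B|/C$ for all finite $A,B\subset\Gamma$.*

*Proof.* We may assume $B\neq\emptyset$. Choose $m\in\Gamma$ minimising $\sum_{y\in B}d(m,y)$. By Lemma 4 there are $g_1,g_2,g_3\in S^{\le n}$ such that the points $x_i=g_im$ form a tripod. Let $p$ be a centre of this tripod, and put
$$B_i=\{y\in g_iB:(x_i,y)_p>3\delta\}.$$

We first show that $|B_i|\ge|B|/3$. For $\{i,j,k\}=\{1,2,3\}$, the distance $L=d(p,x_i)$ satisfies
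$$L\ge(x_j,x_k)_{x_i}-(x_j,x_k)_p>12\delta.$$
Since $x_i$ minimises the sum of the distances to $g_iB$, the average of
$$(x_i,y)_p=\tfrac12\big(L+d(p,y)-d(x_i,y)\big)$$
over $y\in g_iB$ is at least $L/2$. This product is always at most $L$, and it is at most $3\delta<L/4$ outside $B_i$. So $\theta=|B_i|/|B|$ satisfies $\frac12\le\theta+\frac14(1-\theta)$, that is, $\theta\ge\frac13$.

Next let $y\in B_i$ and $y'\in B_j$ with $i\ne j$. Applying (H1) twice,
$$\min\{(x_i,y)_p,\ (y,y')_p,\ (y',x_j)_p\}\le(x_i,x_j)_p+2\delta\le3\delta .$$
The first and third terms exceed $3\delta$, so $(y,y')_p\le3\delta$. In particular $y\ne y'$, because $(y,y)_p=d(p,y)\ge(x_i,y)_p>3\delta$.

Thus $p$ is a $(|B|/3)$-branch point of $S^{\le n}B$. By left-invariance, the $|A|$ distinct points $ap$, for $a\in A$, are $(|B|/3)$-branch points of $AS^{\le n}B$. Lemma 3 gives $|A|\le C\,|AS^{\le n}B|/|B|$. ∎

## 4. Proofs of Theorems 1 and 2

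We need two routine lemmas. The first is the usual way of applying (EN); compare [FS] and [F].

**Lemma 6.** *Let $S_1,S_2,\ldots$ be subsets of $\Gamma$ of bounded size. After passing to a subsequence, there are a group $\Lambda$ generated by a finite set $\Sigma$, and homomorphisms $\pi_i:\Lambda\to\Gamma$ with $\pi_i(\Sigma)=S_i$, such that each finite subset of $\Lambda$ is mapped injectively by $\pi_i$ for all large $i$. In particular, for each $n$,*
$$\beta_{S_1}(n)\le\beta_\Sigma(n)=\beta_{S_i}(n)\qquad\text{for all large } i. \tag{6}$$

*Proof.* We may assume that all $S_i$ have the same size $\ell$. Let $F$ be free of rank $\ell$, and let $\varphi_i:F\to\Gamma$ map a fixed basis onto $S_i$. Since $F$ is countable, a diagonal argument lets us assume that each $w\in F$ is killed either by almost all $\varphi_i$ or by only finitely many. The elements of the first kind form a normal subgroup $N$. By (EN), almost all $\varphi_i$ kill the whole of $N$. Discard the others. Take $\Lambda=F/N$, with $\Sigma$ the image of the basis and $\pi_i$ the map induced by $\varphi_i$. ∎

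**Lemma 7.** *If $S\subset\Gamma$ is finite and $e(S)>1$, then some $T\subset S$ with $|T|\le\kappa+1$ has $e(T)>1$.*

*Proof.* The subgroup $\langle S\rangle$ is non-elementary, since elementary groups grow at most linearly. Pick elements of $S$ one at a time, each outside the subgroup generated by the previous ones. By (G1), after at most $\kappa$ picks they generate an infinite subgroup $H$. If $H$ is elementary, add an element of $S\setminus E(H)$, which exists by (G2). We obtain $T\subset S$ with $|T|\le\kappa+1$ and $\langle T\rangle$ non-elementary.

Suppose that $e(T)=1$. Then $\liminf_n\beta_T(n+1)/\beta_T(n)=1$. For $s\in T$ we have $|sT^{\le n}\setminus T^{\le n}|\le\beta_T(n+1)-\beta_T(n)$. So a subsequence of the sets $T^{\le n}$ is a Følner sequence, and $\langle T\rangle$ is amenable. This contradicts (G3). ∎

**Proof of Theorem 2.** Put $Q(n)=K(2n+1)^{\kappa+2}$. We claim that there is $b\ge1$ such that every $T\subset\Gamma$ with $|T|\le\kappa+1$ and $e(T)>1$ satisfies $\beta_T(n)>Q(n)$ for some $n\le b$.

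Otherwise there are such sets $T_i$ with $\beta_{T_i}(n)\le Q(n)$ for all $n\le i$. After passing to a subsequence, (6) gives $\beta_{T_1}(n)\le Q(n)$ for all $n$. This contradicts $e(T_1)>1$ and proves the claim.

Given $S$, choose $T\subset S$ by Lemma 7, and then $n\le b$ by the claim. Since $T^{\le n}\subset S^{\le b}$, Proposition 5 applied to $T$ gives (1).

Now let $k,n\ge0$ be arbitrary. Taking $A=S^{\le k}$ and $B=S^{\le n}$ in (1) gives $\beta_S(k+b+n)\ge\beta_S(k)\beta_S(n)/C$. By induction on $q$,
$$\beta_S\big(q(n+b)\big)\ge\big(\beta_S(n)/C\big)^q .$$
Taking $q$-th roots and letting $q\to\infty$ gives $e(S)^{n+b}\ge\beta_S(n)/C$. The other inequality in (2) was noted in Section 1. ∎

**Proof of Theorem 1.** Suppose that $e(S_1)>e(S_2)>\cdots$. All these rates exceed $1$, so (2) gives
$$|S_i|\le\beta_{S_i}(1)\le C\,e(S_1)^{1+b}.$$
Pass to a subsequence as in Lemma 6. Given $n$, choose $i\ge2$ large enough for (6). Then
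$$e(S_1)^n\le\beta_{S_1}(n)\le\beta_{S_i}(n)\le C\,e(S_i)^{n+b}\le C\,e(S_2)^{n+b}.$$
Taking $n$-th roots and letting $n\to\infty$ gives $e(S_1)\le e(S_2)$, a contradiction. ∎

**Remark.** The shift $b$ in (2) cannot be omitted. In the free group on $x,y$, the set $S=\{x^i:|i|\le N\}\cup\{y^{\pm1}\}$ has $\beta_S(1)=2N+3$, while the formula for the growth series of a free product gives $e(S)=1+2\sqrt N$. This is essentially Safin's example [Sa].

## 5. Complement: finiteness, including subsemigroups

Call two finite subsets of $\Gamma$ *isomorphic* if some bijection between them extends to an isomorphism of the monoids they generate. For symmetric sets this is an isomorphism of subgroups. For symmetric generating sets of $\Gamma$ it is an automorphism of $\Gamma$.

**Theorem 8.** *For each $r>1$, the finite sets $S\subset\Gamma$ with $e(S)=r$ fall into finitely many isomorphism classes.*

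As in [AL1] and [FS], we produce many lifts of an element by inserting a relation at different places. Because of (2), we need only gain an unbounded factor, rather than an exponential one.

*Proof.* Suppose that $S_1,S_2,\dots$ are pairwise non-isomorphic and $e(S_i)=r$. Their sizes are bounded by (2). Take $\Lambda,\Sigma,\pi_i$ as in Lemma 6, and let $U\subset\Lambda$ be the monoid generated by $\Sigma$. By (2) and (6),
$$\beta_\Sigma(n)\le Cr^{n+b}\qquad\text{for all } n. \tag{7}$$

Finite subgroups of $\Lambda$ embed in $\Gamma$, so they have order at most $\kappa$. Hence $\Lambda$ has a largest finite normal subgroup. At most one $\pi_i$ is injective on $U$, since the $S_i$ are pairwise non-isomorphic. So we can fix $\pi=\pi_{i_0}$ that is injective on every finite normal subgroup of $\Lambda$, but not on $U$. Put $S=\pi(\Sigma)$.

*Step 1. There is a finite nonempty $W\subset U$, on which $\pi$ is constant, such that the centraliser of $G_W=\langle WW^{-1}\rangle$ in $\Lambda$ has order at most $\kappa$.*

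Start with a two-element set $W\subset U$ on which $\pi$ is constant. We repeatedly replace $W$ by a set $WxW$ with $x\in\Sigma\cup\{1\}$, on which $\pi$ is again constant. Fix $w\in W$. The group $G_{WxW}$ contains both $G_W$ and $(wx)G_W(wx)^{-1}$. Also, the elements $wx$, for $x\in\Sigma\cup\{1\}$, generate $\Lambda$.

If $G_W$ is finite, it is not normal, because it is a nontrivial subgroup of $\ker\pi$. So some replacement strictly enlarges it. After at most $\kappa$ replacements, $G_W$ is infinite.

Then $H_i=\pi_i(G_W)$ is infinite for all large $i$, by (G1). For each such $i$, some $\pi_i(G_{WxW})$ is non-elementary. Otherwise $H_i$ would be elementary and all $\pi_i(wx)$ would lie in $E(H_i)$; this gives $S_i\subset E(H_i)$, contradicting $r>1$. One choice of $x$ works for infinitely many $i$. After this last replacement, $\pi_i(G_W)$ is non-elementary for infinitely many $i$.

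The centraliser $Z$ of a non-elementary subgroup $G\le\Gamma$ is finite. Indeed, $Z$ lies in $E(\langle g\rangle)$ for any $g\in G$ of infinite order, so it is elementary; if it were infinite, we would have $G\subset E(Z)$. So every finite subset of the centraliser of $G_W$ injects, under a suitable $\pi_i$, into a group of order at most $\kappa$. This completes Step 1.

*Step 2. Counting lifts.*

Write $\pi(W)=\{z\}$, and choose $c\ge b$ with $W\subset\Sigma^{\le c-b}$. The spheres $A_j=S^{\le j}\setminus S^{\le j-1}$ are pairwise disjoint and satisfy $A_{j+k}\subset A_jA_k$. Their sizes are therefore submultiplicative, with growth rate $r$, and so $|A_j|\ge r^j$.

Fix $n\ge1$, and put
$$\Omega=S^{\le n+c},\qquad P_j=A_j\,S^{\le b}\,z\,S^{\le n-j}\subset\Omega\qquad(1\le j\le n).$$
By (1) and (2), $|P_j|\ge r^n/C\ge2\varepsilon|\Omega|$, where $\varepsilon=1/(2C^2r^{b+c})$ does not depend on $n$. Let $\Omega'$ be the set of elements that lie in $P_j$ for at least $\varepsilon n$ indices $j$. Then
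$$2\varepsilon n|\Omega|\le\sum_j|P_j|\le n|\Omega'|+\varepsilon n|\Omega|,$$
so $|\Omega'|\ge\varepsilon|\Omega|\ge\varepsilon r^n$.

Let $g\in\Omega'$, and let $M$ be the number of its $\pi$-preimages in $\Sigma^{\le n+c}$. For each $j$ with $g\in P_j$, choose $u_j\in\Sigma^{\le j+b}$ and $u'_j\in\Sigma^{\le n-j}$ with
$$\pi(u_j)\in A_jS^{\le b},\qquad \pi(u_j)\,z\,\pi(u'_j)=g.$$
The tuple $(u_jwu'_j)_{w\in W}$ consists of such preimages, so it has at most $M^{|W|}$ possible values. It determines the conjugates $u_j(w_1w_2^{-1})u_j^{-1}$ for all $w_1,w_2\in W$. By Step 1, it therefore determines $u_j$ up to $\kappa$ possibilities. In turn, $u_j$ determines $j$ up to $\beta_S(b)$ possibilities, because the $A_j$ are disjoint. Hence $\varepsilon n\le\kappa\,\beta_S(b)\,M^{|W|}$.

Summing the resulting lower bound for $M$ over $g\in\Omega'$ gives
$$\beta_\Sigma(n+c)\ \ge\ \varepsilon r^n\left(\frac{\varepsilon n}{\kappa\,\beta_S(b)}\right)^{1/|W|}.$$
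For large $n$ this contradicts (7). ∎
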